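# A short proof of Merryfield's inequality and the square function estimate for multiparameter martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rey proved Merryfield's inequality for $k$-parameter martingales and deduced $\mathbb E(Sf)^p\lesssim\mathbb E(f^*)^p$, $0<p<\infty$, for regular filtrations. We derive the first result from one algebraic identity, and the second from Bessel's inequality and one choice of test function. The only martingale theorem used is Doob's maximal inequality. A separate final section shows that the same identity gives $\mathbb E\,Sf\lesssim \mathbb E f^*$ without regularity.

## 1. Results

Let $(\mathcal F_m)_{m\in\mathbb N^k}$, $\mathbb N=\{0,1,\dots\}$, be an increasing family of $\sigma$-algebras on a probability space, with conditional expectations $E_m$. We always assume the Cairoli–Walsh condition, which is automatic for $k=1$:
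$$E_mE_n=E_{m\wedge n}.\tag{F4}$$
The filtration is *regular* with constant $R$ if $E_{m+e_i}u\le R\,E_mu$ for all $m$, all coordinate vectors $e_i$, and all integrable $u\ge0$.

For a real martingale $f$, put $\Delta_if_m=f_m-f_{m-e_i}$, where terms with a negative index are zero. For $I\subseteq[k]=\{1,\dots,k\}$, put $\Delta_I=\prod_{i\in I}\Delta_i$ and $\Delta=\Delta_{[k]}$. Set
$$Sf=\Big(\sum_m(\Delta f_m)^2\Big)^{1/2},\qquad f_m^*=\max_{n\le m}|f_n|,\qquad f^*=\sup_m|f_m|.$$
Finally, write $\mathbf 1=(1,\dots,1)$ and, for $M\in\mathbb N^k$,
$$\partial_I=\{m:\ \mathbf 1\le m\le M,\ m_i=M_i\text{ for }i\notin I\}.$$

The following are the three theorems of Rey [9], with explicit constants.

**Theorem A.** Let $k=1$, and let $f,a$ be martingales with $f_ma_n\in L^2$ for all $m,n$. Then, for every $N\geq 1$,
$$E_0\sum_{n=1}^N(\Delta f_n)^2a_{n-1}^2\le E_0\Big[2f_N^2a_N^2+4\sum_{n=1}^N(f_n+f_{n-1})^2(\Delta a_n)^2\Big].$$

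Since $(x+y)^2\le2(x^2+y^2)$, this gives Rey's statement with $8$ in place of $20$.

**Theorem B (Merryfield's inequality).** Let $f,a$ be $k$-parameter martingales with $f_ma_n\in L^2$ for all $m,n$. Then, for every $M$,
$$\mathbb E\sum_{\mathbf 1\le m\le M}(\Delta f_m)^2a_{m-\mathbf 1}^2\le2^k\sum_{I\subseteq[k]}8^{|I|}\;\mathbb E\sum_{m\in\partial_I}(f_m^*)^2(\Delta_Ia_m)^2.$$

**Theorem C.** If the filtration is regular, then every martingale satisfies $\mathbb E(Sf)^p\le C_{k,p,R}\,\mathbb E(f^*)^p$ for $0<p<\infty$. For $p\le2$ one can take $C_{k,p,R}=(1+88R^2)^k$.

### Previous work

Gundy and Stein [7] proved the analogue of Theorem C for harmonic functions on the polydisc. Merryfield [8] reproved it by iterating a one-parameter inequality. Brossard [1] proved Theorem C for $k=2$. Rey's is the only proof I know of Theorems B and C in the generality above.

Without regularity, $\mathbb E\,Sf\simeq\mathbb Ef^*$ for $k=1$ is Davis's theorem [5]. For $k=2$, Rzeszut [11] proved $\mathbb Ef^*\lesssim\mathbb E\,Sf$. The reverse inequality is left open in [9, 10, 11].

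### What is new

* Rey proves Theorem A by summation by parts, two conditional variance computations, an estimate of the cross term $\Delta(f^2)\Delta(a^2)$, and absorption. Here it comes from squaring the product rule.
* For Theorem B, I keep the idea of Merryfield and Rey of treating one coordinate at a time. Written with commuting operators, the induction becomes a single substitution.
* For Theorem C, Rey enlarges each level set of $f^*$ twice, analyses the support of a cutoff martingale, proves a distributional inequality, and integrates it. For $p\ge2$ he relies on the known vector-valued theory. None of these steps is used here. Bessel's inequality turns Theorem B into the weighted inequality (4), and one test function gives $p\le2$. The same Bessel argument gives $p>2$.

Sections 2 and 3 contain the complete proofs of Theorems A–C. Section 4, which they do not use, proves the following result. To my knowledge it is new for every $k\ge2$.

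**Theorem D.** For every $k$-parameter filtration satisfying (F4), regular or not, every martingale satisfies $\mathbb E\,Sf\le C_k\,\mathbb Ef^*$.

Together with [11], this gives $\mathbb E\,Sf\simeq\mathbb Ef^*$ for all two-parameter (F4) filtrations.

### Conventions

Once $M\ge\mathbf 1$ is fixed, we use only indices $m\le M$ and $\mathcal F_M$-measurable functions. We identify an integrable function $u$ with the martingale $u_m=E_mu$, and write $u^*=\max_{m\le M}|u_m|$.

Let $E_n^i$ be $E_m$, where $m$ is $M$ with its $i$-th coordinate replaced by $n$. Let $D_n^i=E_n^i-E_{n-1}^i$. By (F4) these operators commute and $E_m=\prod_iE^i_{m_i}$. Also, $E^i_{M_i}$ is the identity. Applying Doob's inequality in each coordinate, as in Cairoli [2], gives
$$\|u^*\|_r\le\Big(\frac r{r-1}\Big)^k\|u\|_r,\qquad1<r<\infty.\tag{1}$$

## 2. Merryfield's inequality

**Proof of Theorem A.** Consider the $L^2$ functions
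$$X_n=a_{n-1}\Delta f_n,\qquad Y_n=f_{n-1}\Delta a_n,\qquad Z_n=f_n\Delta a_n.$$
Square the product rule $f_na_n=f_{n-1}a_{n-1}+X_n+Z_n$, and use $f_{n-1}a_{n-1}(Z_n-Y_n)=X_nY_n$. This gives
$$f_n^2a_n^2-f_{n-1}^2a_{n-1}^2=(X_n+Z_n)^2+2X_nY_n+2f_{n-1}a_{n-1}(X_n+Y_n).$$
The last term is a martingale difference. Complete the square in the other two terms and sum over $n$:
$$E_0\sum_{n=1}^N(X_n+Y_n+Z_n)^2=E_0\Big[f_N^2a_N^2-f_0^2a_0^2+\sum_{n=1}^N(Y_n^2+2Y_nZ_n)\Big].\tag{2}$$
The theorem follows, because $X^2\le2(X+Y+Z)^2+2(Y+Z)^2$ and $Y^2+2YZ\le(Y+Z)^2$. ∎

**Proof of Theorem B.** Assume $M\ge\mathbf 1$, since otherwise both sides vanish. For linear combinations $P,Q$ of the operators $E_m$, put $[P,Q]=\mathbb E[(Pf)^2(Qa)^2]$, which is finite by hypothesis. Theorem A in direction $i$, applied to $Pf$ and $Qa$, gives
$$\sum_{n=1}^{M_i}[D_n^iP,\ E_{n-1}^iQ]\le2[P,Q]+4\sum_{n=1}^{M_i}[(E_n^i+E_{n-1}^i)P,\ D_n^iQ].\tag{3}$$
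Since the operators commute, we can apply (3) for $i=1,\dots,k$ in turn:
$$\sum_{\mathbf 1\le m\le M}\Big[\prod_iD^i_{m_i},\ \prod_iE^i_{m_i-1}\Big]\le\sum_{I\subseteq[k]}2^{k-|I|}4^{|I|}\sum_{m\in\partial_I}\Big[\prod_{i\in I}(E^i_{m_i}+E^i_{m_i-1}),\ \prod_{i\in I}D^i_{m_i}\Big].$$
The left side is that of Theorem B. On the right, the second product sends $a$ to $\Delta_Ia_m$. The first sends $f$ to a sum of $2^{|I|}$ terms $f_n$ with $n\le m$, whose square is at most $4^{|I|}(f_m^*)^2$. ∎

## 3. The square function estimate

The next lemma is a martingale form of the localization to open sets used for product Carleson measures (compare Chang [3]). We use the convention $\infty\cdot0=0$.

**Lemma.** Let $0\le w_m\le W\le\infty$, where $w_m$ is $\mathcal F_m$-measurable. For bounded $g$ and $I\subseteq[k]$,
$$\mathbb E\sum_{m\in\partial_I}w_{m-\mathbf 1}(\Delta_Ig_m)^2\le\mathbb E[Wg^2].$$

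*Proof.* The set $\{w_{m-\mathbf 1}>t\}$ belongs to $\mathcal F_{m-\mathbf 1}$ and is contained in $\{W>t\}$. On this set, therefore, $\Delta_Ig_m=\Delta_I(g1_{\{W>t\}})_m$. The maps $g\mapsto\Delta_Ig_m$, $m\in\partial_I$, are mutually orthogonal projections, so Bessel's inequality gives
$$\mathbb E\sum_{m\in\partial_I}1_{\{w_{m-\mathbf 1}>t\}}(\Delta_Ig_m)^2\le\mathbb E[1_{\{W>t\}}g^2].$$
Integrate over $t>0$. ∎

Apply the lemma to each term on the right of Theorem B. For bounded $f,a$, and for $w,W$ as in the lemma with $(f_m^*)^2\le w_{m-\mathbf 1}$, we obtain
$$\mathbb E\sum_{\mathbf 1\le m\le M}(\Delta f_m)^2a_{m-\mathbf 1}^2\le18^k\,\mathbb E[Wa^2].\tag{4}$$
We will take $a$ to be a negative power of a maximal function, in the spirit of Garsia's one-parameter arguments [6].

**Proof of Theorem C.**

*Reductions.* Group the terms of $(Sf)^2$ according to $J=\{i:m_i\ge1\}$. The group $J=\emptyset$ is $f_0^2\le(f^*)^2$. Every other group is the sum over strictly positive indices for the restriction of $f$ to the face $\mathbb N^J\times\{0\}$. The filtration on that face is again regular and satisfies (F4). By monotone convergence, it therefore suffices to estimate
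$$S=\Big(\sum_{\mathbf 1\le m\le M}(\Delta f_m)^2\Big)^{1/2}$$
uniformly in $M$.

We may also assume that $f$ is bounded. Indeed, regularity gives $f^*\le R^{M_1+\dots+M_k}E_0f^*$, so we can multiply $f$ by the $\mathcal F_0$-measurable function $1_{\{E_0f^*\le L\}}$ and let $L\to\infty$.

*The case $p\le2$.* For $\varepsilon>0$, put
$$q=2/p,\qquad u=\varepsilon+R^k(f^*)^{p/2},\qquad v=u^*.$$
By regularity, $(f_m^*)^{p/2}\le E_m[(f^*)^{p/2}]\le u_{m-\mathbf 1}$. Thus (4) holds with $w_m=u_m^{2q}$ and $W=v^{2q}$.

Take $a=v^{1-q}$. Jensen's inequality gives $a_m\ge v_m^{1-q}\ge(v^*)^{1-q}$, so (4) yields
$$\mathbb E\big[S^2(v^*)^{2-2q}\big]\le18^k\,\mathbb Ev^2.$$
Pointwise, $S^p\le(v^*)^2+S^2(v^*)^{2-2q}$: the first term suffices where $S\le(v^*)^q$, and the second suffices elsewhere. By (1),
$$\mathbb ES^p\le(4^k+18^k)\,\mathbb Ev^2\le88^k\,\mathbb Eu^2.$$
Letting $\varepsilon\to0$ gives $\mathbb ES^p\le(88R^2)^k\,\mathbb E(f^*)^p$. Since $x^{p/2}$ is subadditive, summing over the faces $J$ gives the stated constant.

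*The case $p>2$.* Put $h=S^{p-2}$. By regularity, the lemma, Hölder's inequality and (1),
$$\mathbb ES^p=\mathbb E\sum_{\mathbf 1\le m\le M}h_m(\Delta f_m)^2\le R^k\,\mathbb E[h^*f_M^2]\le(Rp/2)^k\,\|S\|_p^{p-2}\|f_M\|_p^2.$$
Hence $\|S\|_p\le(Rp/2)^{k/2}\|f^*\|_p$. ∎

This completes the proofs of Rey's theorems.

**Remark.** Brossard's distributional inequality, the intermediate step in [1, 9], also follows from (4). Put $u=R^k\min(f^*,\lambda)$, so that $\min(f_m^*,\lambda)\le u_{m-\mathbf 1}$. Take $w_m=u_m^2$ where $u_m<\lambda$ and $w_m=\infty$ elsewhere, with $W=\max_m w_m$ and $a=1_{\{u^*<\lambda\}}$. Then $Wa^2\le(u^*)^2$, and all $a_m\ge\frac12$ outside $\{(1-a)^*>\frac12\}$. Chebyshev's inequality, (4) and (1) give
$$\mathbb P(S>\lambda)\le4^{k+1}\mathbb P(u^*\ge\lambda)+4\cdot18^k\lambda^{-2}\,\mathbb E(u^*)^2\le C_{k,R}\,\lambda^{-2}\,\mathbb E\min(f^*,\lambda)^2.$$
The same reductions transfer this bound to $Sf$.

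## 4. A further consequence: removing regularity at $p=1$

We now prove Theorem D. By monotone convergence we may work in a box $0\le m\le M$. Both sides of the inequality are then continuous in $f_M\in L^1$, so we may assume that $f$ is bounded and nonzero. All functions below are bounded, and implicit constants depend only on $k$.

### Two one-parameter estimates

The useful feature of (2) is that the sum on its right side contains no $Z_n^2$. Since $a_n\Delta f_n=(X_n+Y_n+Z_n)-2Y_n$, identity (2) gives
$$\mathbb E\sum_{n=0}^N(\Delta f_n)^2a_n^2\le2\,\mathbb E[f_N^2a_N^2]+10\,\mathbb E\sum_{n=1}^N\big(f_{n-1}^2+|f_{n-1}f_n|\big)(\Delta a_n)^2.\tag{5}$$

For a martingale $c=(c_n)_{n\le N}$, define $\rho(c)\ge0$ by
$$\rho(c)^2=(c^*)^2+\sum_{n=1}^N\Big((\Delta c_n)^2+E_{n-1}[(\Delta c_n)^2]\Big).$$
Then
$$\mathbb E\sum_{n=1}^Nc_{n-1}^2(c_{n-1}^2+c_n^2)(\Delta a_n)^2\le4\,\mathbb E[\rho(c)^4a_N^2].\tag{6}$$
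To see this, use $c_{n-1}^2+c_n^2\le3c_{n-1}^2+2(\Delta c_n)^2$. By the lemma, which does not need regularity, the first part contributes at most $3\,\mathbb E[(c^*)^4a_N^2]$. For the second part, $(\Delta a_n)^2\le2E_n[a_N^2]+2E_{n-1}[a_N^2]$ gives
$$\mathbb E\big[c_{n-1}^2(\Delta c_n)^2(\Delta a_n)^2\big]\le2\,\mathbb E\Big[(c^*)^2\Big((\Delta c_n)^2+E_{n-1}[(\Delta c_n)^2]\Big)a_N^2\Big].$$
Summing over $n$ proves (6).

### The induction

For $s=(m_1,\dots,m_j)$, write $P_s=E^1_{m_1}\cdots E^j_{m_j}$. We prove the following statement for $j=0,\dots,k$. It is analogous to the tent space factorization of Cohn and Verbitsky [4].

**$(H_j)$** *There is a function $b$ with $\inf b>0$ and $\mathbb Eb^2\lesssim\mathbb Ef^*$ such that, for every $t=(m_{j+1},\dots,m_k)$ and every $u$,*
$$\mathbb E\sum_s\frac{(\Delta_{[j]}f_{s,t})^2}{b_{s,t}^4}\,(P_su)^2\lesssim\mathbb Eu^2.$$

For $(H_0)$, take $b=(f^*+\mathbb Ef^*)^{1/2}$. Then $|f_t|^{1/2}\le b_t$, which is all that is required.

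Assume $(H_j)$ with $j<k$. Write indices as $(s,n,t)$, where $0\le n\le N=M_{j+1}$ and now $t=(m_{j+2},\dots,m_k)$. Fix $t$ and put
$$Q_t=\prod_{i>j+1}E^i_{m_i},\qquad g_{s,n}=\Delta_{[j]}f_{s,n,t},\qquad c_n=E_n^{j+1}Q_tb^*,\qquad\rho_t=\rho(c),$$
where $\rho$ is formed in direction $j+1$.

*Step 1: a weighted estimate.* Applying $E_n^{j+1}Q_t$ to $b_{s,n,t}\le b^*$ gives $b_{s,n,t}\le c_n$. Since $b_{s,n,t}$ is measurable for the $\sigma$-algebra of $P_s$, it follows that, for all $n,l$ and every function $v$,
$$b_{s,n,t}\,b_{s,l,t}\,|P_sv|\le P_s(c_nc_l|v|).$$
Hence, by Cauchy–Schwarz and two applications of $(H_j)$,
$$\mathbb E\sum_s|g_{s,n}g_{s,l}|(P_sv)^2\le\mathbb E\sum_s\frac{|g_{s,n}|}{b_{s,n,t}^2}\,\frac{|g_{s,l}|}{b_{s,l,t}^2}\,\big(P_s(c_nc_l|v|)\big)^2\lesssim\mathbb E[c_n^2c_l^2v^2].\tag{7}$$

Given a function $a$, apply (5) in direction $j+1$ to the martingales $g_{s,n}$ and $E_n^{j+1}P_sa$, and sum over $s$. Use (7) with $v=a$ and with $v=D_n^{j+1}a$, and then (6):
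$$\begin{aligned}\mathbb E\sum_{s,n}(\Delta_{[j+1]}f_{s,n,t})^2(P_{s,n}a)^2&\lesssim\mathbb E[c_N^4a^2]+\mathbb E\sum_{n=1}^Nc_{n-1}^2(c_{n-1}^2+c_n^2)(D_n^{j+1}a)^2\\&\lesssim\mathbb E[\rho_t^4a^2].\end{aligned}\tag{8}$$

*Step 2: the new majorant.* Put $B=\max_t\rho_t$, so that $B\ge\inf b>0$. For every $t$, we have $c_n\le(b^*)^*$ and $|c_n-c_{n-1}|\le(D_n^{j+1}b^*)^*$, where the stars are $k$-parameter maximal functions. By (1) and Bessel's inequality,
$$\mathbb EB^2\le\|(b^*)^*\|_2^2+2\sum_{n=1}^N\|(D_n^{j+1}b^*)^*\|_2^2\lesssim\mathbb Eb^2\lesssim\mathbb Ef^*.$$
By (F4), $Q_t\rho_t=\rho_t$. Therefore $P_{s,n}\rho_t=E_{(s,n,t)}\rho_t\le B_{s,n,t}$.

*Step 3: the test function.* Given $u$, take $a=u^*\rho_t^{-2}$ in (8). The right side becomes $\mathbb E(u^*)^2\lesssim\mathbb Eu^2$. On the left, $u^*\ge|P_{s,n}u|$ and Jensen's inequality give
$$P_{s,n}a\ge|P_{s,n}u|\,P_{s,n}(\rho_t^{-2})\ge|P_{s,n}u|\,B_{s,n,t}^{-2}.$$
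This proves $(H_{j+1})$, with $B$ in place of $b$.

### Conclusion

Take $u=b$ in $(H_k)$. This gives $\mathbb E\sum_m(\Delta f_m)^2b_m^{-2}\lesssim\mathbb Eb^2$. By Cauchy–Schwarz and (1),
$$\mathbb E\,Sf\le\|Sf/b^*\|_2\,\|b^*\|_2\lesssim\mathbb Eb^2\lesssim\mathbb Ef^*.$$
This proves Theorem D. ∎
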